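# Sharp speed limits for the repeated route toward orthogonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mandelstam–Tamm and Margolus–Levitin bounds restrict the first instant at which an evolving state is orthogonal to the initial one. We find the optimal bounds on the $K$-th such instant $\gamma_K$, for every $K$ and for arbitrary states and generators. In terms of the dispersion of the generator, $\sigma\gamma_K\ge\frac\pi2\sqrt{\min\{K,3\}}$. In terms of its mean value above the lowest level, $E\gamma_K>3.074\ldots$ for all $K\ge2$. The minimal cost therefore stops growing at the third and the second event, respectively, whereas for equally weighted, equally spaced superpositions it grows linearly with $K$. We also obtain the exact minimal dispersion for two prescribed instants of ratio at most three, and the sharp limit for staying orthogonal during an interval. For $N$ bosons in two sites, the excess over the dispersion bound is of exact order $K/N$.

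## 1. Introduction

The quantum speed limit bounds the amount of evolution needed to make a state distinguishable from its initial value. Consider the transformation $e^{-i\hat g\gamma}$. Let $\sigma$ be the standard deviation of $\hat g$, and let $E=\langle\hat g\rangle-g_1$, with $g_1$ the lowest populated level. The first orthogonality instant $\gamma_1$ obeys the Mandelstam–Tamm [2] and Margolus–Levitin [3] bounds

$$\sigma\gamma_1\ge\pi/2,\qquad E\gamma_1\ge\pi/2. \tag{1}$$

Valdés-Hernández and Sevilla [1] solved the problem for *combs*, the equally weighted superpositions of $\mathcal N$ levels with constant spacing $\Delta g$. A comb becomes orthogonal to its initial state repeatedly, at

$$\gamma_j=\frac{2\pi j}{\mathcal N\Delta g},\qquad j=1,\dots,\mathcal N-1. \tag{2}$$

They compared $\gamma_1$ with (1), and identified the fastest and slowest combs of a two-site bosonic system. This leaves open how early the later instants can occur for a general state.

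Refinements of (1) and of its saturation concern a single instant [4–7], and three-level states were classified in [8]. Margolus [9] studied sequences of *mutually* orthogonal states, a stronger requirement than the one considered here. For a polynomial overlap, Obrechkoff's inequality [10] bounds the $K$-th instant through the total spectral width. Bohman [11] treated overlaps that vanish forever after some instant, and Chen and Wong [12] recently determined the asymptotic energy cost of keeping the overlap small during a long window. To our knowledge, the optimal limits on $\gamma_2,\gamma_3,\dots$ in terms of $\sigma$ or $E$ have not been determined.

In this paper we determine all of them. Section 2 derives the bounds and shows that none can be improved. Section 3 applies them to $N$ bosons in two sites, and Section 4 contains a summary and some remarks.

## 2. The shortest route to repeated orthogonality

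### 2.1. The geometrical picture

As in [1], we regard the overlap

$$R(\gamma)=\langle\psi_\gamma|\psi_0\rangle=\langle e^{i\hat g\gamma}\rangle \tag{3}$$

as a superposition of vectors rotating in the plane. An *event* is a value $\gamma>0$ at which the curve $R$ passes through the origin. The spectrum of $\hat g$ may be discrete or continuous. Each bound assumes only that the quantity appearing in it, $\sigma$ or $E$, is finite.

Our main result is the following. *Any events $0<\gamma_1<\dots<\gamma_K$ of any state satisfy*

$$\sigma\gamma_K\ge\frac{\pi}{2}\sqrt{\min\{K,3\}}, \tag{4}$$

$$E\gamma_K>c_*\qquad(K\ge2). \tag{5}$$

*For every $K$, each constant is approached by states with finitely many levels.* Here

$$c_*=\min\Big\{\langle X\rangle+\big|\langle Xe^{iX}\rangle\big|\;:\;X\ge0,\ \langle e^{iX}\rangle=0\Big\},\qquad 3.074<c_*<3.075, \tag{6}$$

with the minimum taken over all distributions of $X$. The table compares these limits with the comb of $K+1$ levels.

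| $K$ | comb, $\sigma\gamma_K$ | optimal $\sigma\gamma_K$ | comb, $E\gamma_K$ | optimal $E\gamma_K$ |
|---|---|---|---|---|
| 1 | $\pi/2$ | $\pi/2$ | $\pi/2$ | $\pi/2$ |
| 2 | 3.420 | $\sqrt2\,\pi/2$ | 4.189 | $c_*$ |
| 3 | 5.269 | $\sqrt3\,\pi/2$ | 7.069 | $c_*$ |
| large | $\sim\pi K/\sqrt3$ | $\sqrt3\,\pi/2$ | $\sim\pi K$ | $c_*$ |

The lower bounds come from averaging nonnegative auxiliary functions, a method that goes back to [3] and was developed in [4, 5]. With several events, the averages can involve derivatives of $R$. We eliminate these by Rolle's theorem or by integration in a rotating frame.

### 2.2. Lower bound for two events

For two events with $\gamma_1<\gamma_2\le3\gamma_1$, the minimal dispersion can be found exactly:

$$\sigma\ \ge\ \frac{\sqrt2\,\pi}{(\gamma_1+\gamma_2)\,\sin\dfrac{\pi\gamma_1}{\gamma_1+\gamma_2}}. \tag{7}$$

To prove this, rescale so that the events are $1\mp h$, with $0<h\le1/2$, and put $X=\hat g-\langle\hat g\rangle$. Then (7) reads $\sigma^2\ge V$, where $V=\pi^2/(1+\cos\pi h)$. Define

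$$F_2(x)=x^2-V+V\cos x\cos hx+\Big(\frac{2\pi}{\sin\pi h}+Vh\Big)\sin x\sin hx. \tag{8}$$

The oscillating part is a combination of $\cos(1\pm h)x$, so $\langle F_2(X)\rangle=\sigma^2-V$. It suffices to show that $F_2\ge0$. The limit $h\to0$ of this inequality is the one used by Levitin and Toffoli [4].

The function $F_2$ is even and vanishes at $0$. Write $F_2(\pi+\xi)=P_+(\xi)+P_-(\xi)$, with even and odd parts

$$P_+=\xi^2+V\cos\pi h\,\big(1-\cos\xi\cos h\xi-h\sin\xi\sin h\xi\big)-2\pi\cot\pi h\,\sin\xi\sin h\xi,$$

$$P_-=2\pi(\xi-\sin\xi\cos h\xi)+\pi^2\tan\tfrac{\pi h}{2}\,(\cos\xi\sin h\xi-h\sin\xi\cos h\xi).$$

Let $\theta=\pi h\cot\pi h\in[0,1)$. Since $\tan(\pi h/2)\ge\pi h/2$, we have $V\cos\pi h\ge\pi^2\theta/2$. By the Cauchy–Schwarz inequality, the bracket in $P_+$ is at least

$$1-\sqrt{1-(1-h^2)\sin^2\xi}\ \ge\ \tfrac38\sin^2\xi .$$

As $3\pi^2/16>1$, it follows that

$$P_+\ge\xi^2+\theta\sin^2\xi-2\theta|\xi\sin\xi|\ge(1-\theta)\xi^2 .$$

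For the odd part,

$$P_-'=2\pi(1-\cos\xi\cos h\xi)-\beta\sin\xi\sin h\xi,\qquad \beta=\pi^2(1-h^2)\tan\tfrac{\pi h}2-2\pi h .$$

The inequalities $\tan(\pi h/2)\le2h$ and $\pi h(1-h)<1$ give $|\beta|\le2\pi$. Hence $P_-'\ge0$, and also $P_-=O(\xi^3)$ near $0$. Thus $F_2$ has a double zero at $\pi$, and is positive for $x>\pi$ and just below $\pi$.

Suppose $F_2$ had a zero in $(0,\pi)$. Together with the double zeros at $0$ and $\pi$, Rolle's theorem would give two zeros of $F_2'''$ in $(0,\pi)$. But $F_2'''$ is a nontrivial combination of $\sin(1\pm h)x$. The ratio $\sin(1+h)x/\sin(1-h)x$ is strictly decreasing on $(0,\pi)$, because its derivative has the sign of $h\sin2x-\sin2hx<0$. This is a contradiction. So $F_2\ge0$, with zeros only at $0$ and $\pm\pi$, and (7) follows.

Equality holds exactly when $X$ takes the values $\pm\pi$ with probability $V/2\pi^2$ each, and the value $0$ otherwise. For $h=1/2$ and $h=1/3$ these are the combs with $\mathcal N=2$ and $\mathcal N=3$. Those combs are thus two points on a continuous curve of optimal states.

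Equation (7) gives

$$\sigma\gamma_2\ge\frac{\pi(1+h)}{\sqrt2\,\cos(\pi h/2)}>\frac{\pi}{\sqrt2},$$

and the constant $\pi/\sqrt2$ is approached as $h\to0$. If instead $\gamma_2>3\gamma_1$, then (1) gives $\sigma\gamma_2>3\pi/2$. This proves (4) and its optimality for $K=2$.

### 2.3. Lower bound for three or more events

We now use

$$F_3(x)=x^2-\frac{3\pi^2}{4}+\pi x\sin x+\Big(\frac{5\pi}{2}-\frac{2x^2}{\pi}\Big)\cos x. \tag{9}$$

This function is even, has double zeros at $\pi/2$ and $3\pi/2$, and satisfies $F_3(0)=\frac\pi4(10-3\pi)>0$. Differentiation gives

$$\frac{F_3'''(x)}{x\sin x}=\Big(\frac{12}{\pi}-\pi\Big)\cot x+\Big(\frac{12}{\pi}-\frac\pi2\Big)\frac1x-\frac{2x}{\pi}.$$

The right side has negative derivative on $(0,\pi)$ and on $(\pi,2\pi)$, and $F_3'''$ does not vanish at $\pi$ or $2\pi$. So $F_3'''$ has at most two zeros in $(0,2\pi]$, counted with multiplicity. Since $F_3'(0)=0$, a fifth zero of $F_3$ in that interval would force three. Hence $F_3\ge0$ on $[0,2\pi]$.

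For $x\ge2\pi$, the oscillating part of (9) has modulus at most

$$\Big(\frac{4x^4}{\pi^2}+\frac{25\pi^2}{4}\Big)^{1/2}\le\frac{2x^2}{\pi}+\frac{25\pi}{64}.$$

Therefore

$$F_3(x)\ge(1-2/\pi)x^2-9>0\qquad(|x|\ge2\pi). \tag{10}$$

Thus $F_3\ge0$ everywhere, with zeros only at $\pm\pi/2$ and $\pm3\pi/2$.

Again put $X=\hat g-\langle\hat g\rangle$, and let $u(t)=\langle\cos tX\rangle$. This function is twice continuously differentiable and vanishes at every event. Averaging (9) gives

$$\langle F_3(tX)\rangle=\sigma^2t^2-\frac{3\pi^2}{4}+\frac2\pi\,\mathcal Lu,\qquad \mathcal Lu=t^2u''-\frac{\pi^2}{2}tu'+\frac{5\pi^2}{4}u .$$

Set $z=\ln t$ and $u=e^{\alpha z}w(z)$, with $\alpha=\frac12+\frac{\pi^2}4$. Then

$$\mathcal Lu=e^{\alpha z}(w''+\omega^2w),\qquad \omega^2=\tfrac{5\pi^2}4-\alpha^2\in(0,4).$$

If $\gamma_3/\gamma_1\ge e^{\pi/2}$, the desired bound already follows from (1). Otherwise, let $z_0$ be the midpoint of $[\ln\gamma_1,\ln\gamma_3]$. The function $y=\cos\omega(z-z_0)$ is positive on this interval, and

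$$y\,(w''+\omega^2w)=\big(y^2(w/y)'\big)' .$$

Two applications of Rolle's theorem give a point $t_*\in(\gamma_1,\gamma_3)$ at which $\mathcal Lu=0$. There

$$\sigma^2t_*^2-\frac{3\pi^2}{4}=\langle F_3(t_*X)\rangle\ge0. \tag{11}$$

This proves (4) for all $K\ge3$.

### 2.4. Lower bound in terms of the mean value

In this subsection $X=\hat g-g_1\ge0$, and $R(t)=\langle e^{itX}\rangle$.

**The auxiliary function.** For $6/5\le\delta\le\pi/2$, define

$$\kappa=\frac{\sin\delta-\delta\cos\delta}{\delta-\sin\delta\cos\delta},\qquad y_{1,2}=\pi+\arccos\kappa\mp\delta,\qquad v_j=\cot\frac{y_j}{2}. \tag{12}$$

The numerator and denominator of $\kappa$ vanish at $\delta=0$, and the ratio of their derivatives is the increasing function $\delta/(2\sin\delta)$. Hence $\kappa$ increases, and $0.576<\kappa\le2/\pi$. Consequently $0<y_1<\pi<y_2<11\pi/6$ and $-4<v_2<0<v_1$.

Let $Q(v)=pv^2+2Bv+q$ be the quadratic for which

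$$D(v)=Q(v)+4\operatorname{arccot}v,\qquad \operatorname{arccot}v\in(0,\pi),$$

satisfies $D'(v_1)=D'(v_2)=D(v_1)=0$. The first two conditions say that $Q'(v_j)=4\sin^2(y_j/2)$. They imply

$$0<B<2,\qquad p=\sqrt{1-\kappa^2}\,(\kappa+\cos\delta),\qquad 0<p<\tfrac12+0.818\cos\tfrac65<0.8. \tag{13}$$

They also give

$$Q(v_1)-Q(v_2)=\frac{4\sin\delta\,(1+\kappa\cos\delta)}{\kappa+\cos\delta},$$

which equals $4\delta$ by (12). Hence $D(v_2)=0$ as well.

The cubic $(1+v^2)D'(v)$ has positive leading coefficient. It vanishes at $v_2$, at $v_1$, and at a point between them. Therefore $D\ge0$, and $D$ decreases from $+\infty$ to $0$ on $(-\infty,v_2]$. Let $v_0<v_2$ be the point at which $D(v_0)=4\pi$, and write $v_0=-\cot(\chi/2)$. Then $0<\chi<2\pi-y_2$. Define

$$F(x)=x-c+(A-x)\cos(x-\chi)+B\sin(x-\chi),\qquad c=\chi-\frac{p+q}{2},\quad A=c+p. \tag{14}$$

For $2\pi m<x-\chi<2\pi(m+1)$ and $v=\cot\frac{x-\chi}{2}$, substitution gives

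$$(1+v^2)F(x)=D(v)+4\pi m .$$

This is nonnegative for $m\ge0$. The range $0\le x<\chi$ has $m=-1$ and $v\le v_0$, so it is nonnegative there too. Thus $F\ge0$ on $[0,\infty)$. It vanishes at $x_0=0$, $x_1=y_1+\chi$ and $x_2=y_2+\chi\in(\pi,2\pi)$.

**The constant.** For any distribution admissible in (6), $\langle F(X)\rangle\ge0$ gives $c\le\langle X\rangle+|\langle Xe^{iX}\rangle|$. In particular, equal weights at $0$ and $\pi$ give $c\le\pi$.

To obtain equality, consider the weights

$$(r_0,r_1,r_2)\propto(\sin2\delta,\ -\sin x_2,\ \sin x_1), \tag{15}$$

which satisfy $\sum_jr_je^{ix_j}=0$. The number $W=\sum_jr_jx_je^{i(x_j-\chi)}$ is real when

$$J(\delta)=-x_1\sin x_2\sin y_1+x_2\sin x_1\sin y_2$$

vanishes. Note that $J>0$ whenever $x_1\ge\pi$. We check the two ends of the interval.

- At $\delta=\pi/2$ we have $x_2=x_1+\pi$, so $J=-\pi\sin x_1\sin y_1<0$.
- At $\delta=6/5$ we have $p>0.76$ and $\pi-y_1<0.25$. Since $q=D(0)-2\pi\ge-2\pi$, we get $Q(-7)>49(0.76)-28-2\pi>4/7$. Thus $D(-7)>4\pi$, so $\chi>2\arctan(1/7)>0.28$. Hence $x_1>\pi$ and $J>0$.

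By continuity, $J(\delta_*)=0$ for some $\delta_*$ in between. There $x_1<\pi$, so the weights (15) are positive, and we normalize them. Subtracting $x_1\sum_jr_je^{i(x_j-\chi)}=0$ from $W$ gives

$$W=-r_0x_1e^{-i\chi}+2\delta_*r_2e^{iy_2}.$$

Multiply by $e^{-iy_2}$ and take imaginary parts. This yields $W=-r_0x_1\sin x_2/\sin y_2<0$. The identity $\sum_jr_jF(x_j)=0$ now reads

$$c=\sum_jr_jx_j+|W| . \tag{16}$$

So the minimum in (6) is attained by a three-level state, and it equals $c(\delta_*)$.

The numerical bracket in (6) requires only two evaluations. For $\delta=1.37$,

$$p\approx0.63988,\quad 2B\approx3.51605,\quad q\approx-6.22143,\quad \chi\approx0.28345,$$

so $c_*\ge c\approx3.0742$. The levels $0$, $\pi-0.16$, $2\pi-0.55$, with weights proportional to $\sin0.39$, $\sin0.55$, $\sin0.16$, are admissible in (6) and give the value $3.0743$.

**Two distinct events.** Take $\delta=\delta_*$, so that $c=c_*$. Rescale so that $\gamma_1=s<\gamma_2=1$, and suppose, contrary to (5), that $E\le c$. By (1), $cs\ge\pi/2$, and hence $s\ge1/2$. Introduce the phase

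$$\lambda(t)=A-kt,\qquad k=c+p/s .$$

It decreases from $\lambda(s)=c(1-s)>0$ to $\lambda(1)=-\ell$, where $\ell=p(1-s)/s<0.8$. Put $w(t)=\operatorname{Im}\big[e^{i(\lambda(t)-\chi)}R(t)\big]$. Direct differentiation gives

$$\langle F(tX+\lambda)\rangle=Et+\lambda-c-t^{B+1}\big(t^{-B}w\big)' .$$

Now $w(s)=w(1)=0$, and $Et+\lambda-c\le-p(t-s)/s$. Therefore

$$\int_s^1t^{-B-1}\Big[\frac{p(t-s)}{s}+\langle F(tX+\lambda)\rangle\Big]dt\le0. \tag{17}$$

The average can be negative only through negative arguments of $F$, which we now estimate. From (13), (14) and $A<4$,

$$F'(-x)\le1+\sqrt{1+(4+x)^2}\le5.125+x\qquad(x\ge0).$$

Since $F(0)=0$, this gives $F(-x)\ge-5.525\,x$ for $0\le x\le0.8$.

Next, $tX+\lambda<0$ requires $X<k-A/t\le\ell<0.8$. Because $R(1)=0$, we have $\langle1+\cos(X-0.4)\rangle=1$. The probability that $X\le0.8$ is therefore at most $1/(1+\cos0.4)<0.521$, which is the estimate of Uffink and Hilgevoord [13]. As $5.525\times0.521<2.9$, the bracket in (17) is at least

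$$G(t)=\frac{p(t-s)}{s}+2.9\min\{\lambda(t),0\}.$$

Its integral is

$$\int_s^1G\,dt=\frac{\ell^2}{2pk}\,(cs-1.9\,p)>0,$$

because $cs\ge\pi/2>1.52$.

The function $G$ is concave and is positive just to the right of $s$. So it changes sign at most once, from positive to negative. The weight $t^{-B-1}$ is decreasing, and hence the weighted integral of $G$ is positive too. This contradicts (17) and proves (5).

### 2.5. Optimality for every number of events

A multiple zero can be converted into arbitrarily many events by adding a faint, modulated comb. Levitin and Toffoli [4] similarly used a faint high level to approach their unified bound.

Take a distribution on finitely many nonnegative levels whose overlap $R_0$ has a zero of order $n$ at $t=1$. Fix $K$, let $M>K$ be an integer, and set $t_j=1-j/M$ for $0\le j<K$. At the levels $\pi l/2$, with $0\le l<4M$, add the weights

$$\nu_l=\frac1{2M}\sum_{j=0}^{K-1}\Big(|R_0(t_j)|-\operatorname{Re}\big[R_0(t_j)e^{-i\pi lt_j/2}\big]\Big)\ge0. \tag{18}$$

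Orthogonality of the characters of $\mathbb Z_{4M}$ gives

$$\sum_l\nu_le^{i\pi lt_j/2}=-R_0(t_j),\qquad \sum_l\nu_l=2\sum_j|R_0(t_j)|=O(M^{-n}).$$

After normalization, all $K$ instants $t_j\le1$ are events. The added levels lie below $2\pi M$, so every moment of order at most $n-1$ changes by $O(1/M)$.

For (4), start from the binomial weights $(1,3,3,1)/8$ on the levels $0,\pi,2\pi,3\pi$. Their overlap

$$R_0(t)=\Big(\frac{1+e^{i\pi t}}{2}\Big)^3 \tag{19}$$

has a triple zero at $1$, and $\sigma=\sqrt3\,\pi/2$. This proves optimality for every $K\ge3$.

For (5), start from the three-level state in (16). Add the weight $|W|/[(2m-1)\pi]$ at each of the levels $\chi+\pi$ and $\chi+2\pi m$. The two additions cancel in $\langle e^{iX}\rangle$. They contribute $|W|e^{i\chi}$ to $\langle Xe^{iX}\rangle$, which therefore vanishes. The normalized state has a double zero at $1$, and its mean tends to $\sum_jr_jx_j+|W|=c_*$ as $m\to\infty$. Applying (18) with $n=2$ proves optimality for every $K\ge2$.

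### 2.6. Remaining orthogonal during an interval

Suppose that $R$ vanishes on an interval $[\gamma,\gamma+\Delta]$ with $\Delta>0$. Applying (4) to three events arbitrarily close to $\gamma$ gives

$$\sigma\gamma\ge\sqrt3\,\pi/2. \tag{20}$$

This constant is also optimal. Let $\eta$ be a smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $0<h\le1/4$ and $R_0$ as in (19), expand

$$f(t)=R_0(t)\,\eta\Big(\frac{t-1}{h}\Big)=\sum_{n\in\mathbb Z}f_ne^{i\pi nt},\qquad0\le t\le2.$$

The $f_n$ are real, because $f(2-t)=\overline{f(t)}$. The triple zero gives $f=O(h^3)$ and $f^{(4)}=O(h^{-1})$, on a support of length $4h$. Hence $|f_n|\le Ch^4(1+h|n|)^{-4}$.

Put $\Phi(x)=\operatorname{sinc}^4(x/4)+\operatorname{sinc}^4(x/4-1)$, with $\operatorname{sinc}x=\sin x/x$. This function lies between two positive multiples of $(1+|x|)^{-4}$, and its Fourier transform is supported in $[-1,1]$. By Poisson summation, $\sum_n\Phi(hn)e^{i\pi nt}=0$ for $|t-1|\le h$. For a sufficiently large absolute constant $C'$,

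$$\nu_n=C'h^4\Phi(hn)-f_n\ge0,\qquad \sum_n\nu_n=O(h^3),\qquad\sum_nn^2\nu_n=O(h). \tag{21}$$

Add the weights $\nu_n$ at the levels $\pi n$ to the binomial distribution, and normalize. The resulting overlap vanishes on $[1-h,1+h]$, and $\sigma^2\le3\pi^2/4+O(h)$.

Thus the sharp value of $\sigma\gamma$ is $\pi/2$ for orthogonality at an instant and $\sqrt3\,\pi/2$ for orthogonality during some interval. For orthogonality forever after, it is Bohman's value $\pi$ [11].

## 3. An application: $N$ bosons in two sites

### 3.1. The generator

We take the generator studied in [1],

$$\hat g=G_0\hat n_0+G_1\hat n_1+G_{01}(\hat a_0^\dagger\hat a_1+\hat a_1^\dagger\hat a_0).$$

For $N$ particles it has $N+1$ equally spaced levels, with spacing $a=\sqrt{(G_1-G_0)^2+4G_{01}^2}>0$. The overlap is, up to a phase, a polynomial in $e^{ia\gamma}$ with nonnegative coefficients.

Obrechkoff's inequality [10] states that such a polynomial has at most $2\varphi N/\pi$ zeros in the sector $|\arg z|\le\varphi<\pi/2$. It gives $\gamma_K\ge K\pi/(Na)$ whenever $a\gamma_K<\pi/2$. This does not determine the cost in dispersion, to which we now turn.

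### 3.2. Reaching orthogonality $K$ times

*There are absolute constants $b_1,b_2>0$ such that, for $4\le K\le N/8$,*

$$b_1\frac KN\ \le\ \inf_{\psi_0}\sigma\gamma_K-\frac{\sqrt3\,\pi}{2}\ \le\ b_2\frac KN. \tag{22}$$

For the upper bound, choose units with $a=\pi$. Let $M=\lfloor(N+1)/2\rfloor$, and use the construction (21) with $h=K/M$. Reduce each level index $n$ modulo $2M$ to the range $-M\le n<M$. This does not increase $|n|$, and it preserves the overlap at multiples of $1/M$. The resulting state fits in the $N+1$ available levels. It has events at $1-j/M$ for $0\le j<K$, and $\sigma^2\le3\pi^2/4+O(K/N)$.

For the lower bound, choose units with $\sigma=\sqrt3\,\pi/2$, and write $\gamma_K=1+\epsilon$. We may assume that $\epsilon$ is below a small absolute constant. In what follows $C$ denotes absolute constants.

Since $|R|$ is even and $2\pi/a$-periodic, there is an event in $(0,\pi/a]$. By (1), $a\le2\sigma$. Hence $X=\hat g-\langle\hat g\rangle$ satisfies $|X|\le\Omega:=\sqrt3\,\pi N$.

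Also $\gamma_1\ge1/\sqrt3$, so (11) applies. It gives $1\le t_*<\gamma_3$ and $\langle F_3(t_*X)\rangle\le C\epsilon$. Split $u=u_{\rm lo}+u_{\rm hi}$ according to whether $|X|\le2\pi$ or not. By (10),

$$|u_{\rm hi}^{(m)}|\le C\epsilon\,\Omega^{m-2}\quad(m\ge2),\qquad |u_{\rm hi}|\le C\epsilon. \tag{23}$$

As $\epsilon\to0$, the distribution of $|X|$ concentrates at the zeros $\pi/2$ and $3\pi/2$ of $F_3$. The value of $\sigma$ fixes their limiting weights as $3/4$ and $1/4$. So $u_{\rm lo}$ converges to $\cos^3(\pi t/2)$ in $C^3[0,2]$, uniformly over the states considered. For small $\epsilon$, all $K$ events therefore lie in a fixed interval $I$ around $1$ on which $|u_{\rm lo}'''|\ge1$.

If $K=4$ or $5$, then $u'''$ vanishes somewhere in $I$. Equation (23) gives $1\le C\epsilon\Omega$, as required.

If $K\ge6$, the events $\gamma_3,\dots,\gamma_K$ lie in $[1,1+\epsilon]$. So $u''$ has at least $n=K-4\ge2$ zeros there. Let $d=L\epsilon$, with an absolute constant $L\ge1$ to be chosen. The remainder formula for polynomial interpolation gives

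$$|u''(1\pm d)|\le\frac{(2d)^n}{n!}\Big[(2\pi)^{n+2}+C\epsilon\,\Omega^n\Big].$$

Suppose that $2ed\,\Omega\le n$. Then the right side is at most $C(d^2+\epsilon)$. With (23), this gives

$$2d\le|u_{\rm lo}''(1+d)-u_{\rm lo}''(1-d)|\le C_0(d^2+\epsilon),$$

where $C_0$ does not depend on $L$. Take $L=\max\{1,C_0\}$, and take $\epsilon$ small enough that $C_0d<1$ and $1\pm d\in I$. The last inequality is then impossible. Hence $\epsilon>(K-4)/(2eL\Omega)$, which completes the proof of (22).

### 3.3. Role of tunneling and mode-entanglement

Tunneling changes the spacing $a$, but not the dimensionless optimum in (22). Without tunneling, the eigenstates are two-mode Fock states. The squared concurrence between the modes is then $C_{01}^2=2(1-\sum_nr_n^2)$, where the $r_n$ are the level populations.

A comb with $K+1$ levels has $C_{01}^2=2K/(K+1)$ [1], which tends to the supremum $2$. The states constructed for (22) differ from the binomial distribution by a total weight $O(K^3/N^3)$. They therefore have

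$$C_{01}^2=\frac{11}{8}+O(K^3/N^3).$$

For sufficiently large $N$, they produce any prescribed number of events with less mode-entanglement than the four-level comb, for which $C_{01}^2=3/2$.

## 4. Summary and final remarks

We have extended the analysis of [1] from combs to arbitrary states, and the bounds (1) from the first event to all events. The optimal constants are $\frac\pi2\sqrt{\min\{K,3\}}$ for the dispersion and, when $K\ge2$, $c_*\approx3.074$ for the mean value. Both sequences saturate because a faint population of high levels turns a multiple zero into arbitrarily many events, at almost no cost in the low moments. In the two-site system the number of levels is finite, and (22) gives the order of the remaining cost.

The bounds also hold for mixed states in finite dimension. If $\operatorname{Tr}(\rho\rho_\gamma)=0$, then $\gamma$ is an event for every unit vector in the support of $\rho$. Averaging gives (5). The quantum Fisher information $\mathcal F$ is four times the least average variance over pure-state decompositions [14]. Hence (4) gives $\sqrt{\mathcal F}\,\gamma_K\ge\pi\sqrt{\min\{K,3\}}$.

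The optimality established here concerns $\sigma$ and $E$ separately. We have not determined the optimum when both are prescribed, or the analogue of (7) for three or more prescribed instants.
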